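# The Capacity Loss of Finite Constellations and the Optimality of the Hexagonal Lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** We find the exact high-SNR capacity loss of the Gaussian channel when the number of signal points is $\kappa$ times the exponential of the capacity, and both the points and their probabilities are optimized. The loss is governed by a local problem for point patterns of a given density. For this problem, equally spaced points are optimal on the line at every density, and the hexagonal lattice is optimal in the plane at every sufficiently large density. For the complex channel and large $\kappa$, the loss is asymptotic to $3\tau e^{-\tau}$, where $\tau^2=8\pi\kappa/\sqrt3$.

## I. Introduction

The Gaussian channel in $n$ real dimensions, with unit input power and noise variance $\sigma^2$ per dimension, has capacity [1]
$$C_{\rm G}(\sigma)=\frac n2\log\Bigl(1+\frac1{\sigma^2}\Bigr).\tag{1}$$
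A constellation needs about $e^{C_{\rm G}}$ points just to have this much entropy. How much rate is lost with $\kappa$ times that number, and where should the points be placed?

Ungerboeck found numerically that doubling the constellation size secures most of the available gain [2]. Ozarow and Wyner supported this rule with a lower bound for equally spaced, equiprobable points [3]. Koch, Martinez, and Guillén i Fàbregas found the exact loss at high signal-to-noise ratio (SNR) when the input is confined to a bounded region but the number of points is unlimited [4].

A second line of work optimizes over all inputs with $N$ points. Wu and Verdú showed that the loss at fixed SNR decays exponentially in $N$ [5]. Ma, Wu, and Yang obtained order-optimal bounds for the related approximation by finite Gaussian mixtures [6]. Barletta and Dytso studied how many points are needed to approach the amplitude-constrained capacity [7]. To our knowledge, the loss in Ungerboeck's regime, where $\kappa$ is fixed and the SNR grows, has not been determined.

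Hexagonal constellations have long been recommended for their minimum distance [8], which governs the mutual information of a fixed constellation at high SNR [9]. Close to capacity, however, the noise spans several signal points, and this reasoning does not apply. It was recently shown that the Cohn–Elkies bound [10] is sharp in the plane [11], and that the hexagonal lattice minimizes all completely monotone pair energies [12]. These results do not settle the question either, since mutual information is not a pair energy and the probabilities are free.

In this work, we reduce the capacity loss to a local problem, in the manner of high-resolution quantization theory [13]. We solve this problem for real channels at every density, and for complex channels at every sufficiently large density. The real case adapts a zero-counting argument from optimal quadrature [14]. The complex case uses the auxiliary function of [11] with space and frequency exchanged, as in the study of stealthy configurations [15]. We combine it with a defect analysis in the spirit of Theil [16] and with a duality bound as in [4], [17].

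## II. Channel Model and Capacity

We consider the memoryless channel
$$Y=x+\sigma W\tag{2}$$
where $W$ is standard Gaussian in $\mathbb R^n$ and $n\in\{1,2\}$. The case $n=2$ is the complex channel. The inputs lie in a closed set $\mathcal S$, which may be all of $\mathbb R^n$. We assume that the boundary of $\mathcal S$ has measure zero and that $0$ lies in the closure of its interior.

Let $C_{\mathcal S}(N,\sigma)$ be the supremum of $I(X;Y)$, in nats, over all $X$ that take at most $N$ values in $\mathcal S$ and satisfy $\mathsf E|X|^2\le n$. The *capacity loss* is
$$\mathsf L(\kappa)\triangleq\lim_{\sigma\downarrow0}\bigl\{C_{\rm G}(\sigma)-C_{\mathcal S}(\lfloor\kappa\sigma^{-n}\rfloor,\sigma)\bigr\}=\frac n2\log(2\pi e)-\lim_{\sigma\downarrow0}\,\sup_X h(Y).\tag{3}$$

We describe the fine structure of a constellation by a *pattern*. This is a measure $\mu=\sum_jw_j\delta_{x_j}$, with $w_j>0$, that is periodic under some full-rank lattice, has finitely many atoms per period, and has mean mass one per unit volume. Its *density* is the number of atoms per unit volume.

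Let $\phi_t$ be the Gaussian density with covariance $tI$, let $\phi=\phi_1$, and let $\langle\cdot\rangle$ denote the mean of a periodic function. Define
$$D(\rho)\triangleq\inf\bigl\{\langle f\log f\rangle:\ f=\phi*\mu,\ \mu\text{ has density at most }\rho\bigr\}\tag{4}$$
and $g(\rho)\triangleq e^{-D(\rho)}$, with $g(0)=0$.

Let $\Lambda$ be $\mathbb Z$ for $n=1$ and the hexagonal lattice of unit covolume for $n=2$. With equal weights on a scaled copy of $\Lambda$ of density $\rho$, the mean in (4) equals
$$D_\Lambda(\rho)\triangleq\langle f_\Lambda\log f_\Lambda\rangle,\qquad f_\Lambda(y)=\sum_{a\in\Lambda}\phi_t(y-a),\quad t=\rho^{2/n}.\tag{5}$$
This is the capacity of the mod-$\Lambda$ channel [18]. It is analytic in $\rho$ and decreases strictly to zero.

Patterns yield achievable rates as follows. Let $Q_1,\dots,Q_M\subset\mathcal S$ be boxes with disjoint interiors. A *step pair* $(p,\rho)$ consists of a probability density $p$ and a function $\rho$ that take constant values $p_m\ge0$ and $\rho_m>0$ on $Q_m$ and vanish elsewhere. Choose patterns $\mu_m$ of density at most $\rho_m$, and let the law of $X$ be proportional to $p_m\sigma^n\mu_m(\cdot/\sigma)$ on $Q_m$.

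As $\sigma\downarrow0$, this input has at most $(1+o(1))\sigma^{-n}\int\rho$ points, and its power tends to $\int|x|^2p$. With $f_m=\phi*\mu_m$, the output density is $p_mf_m(y/\sigma)+o(1)$ inside $Q_m$. It tends to zero outside the boxes and is at most a constant times $e^{-|y|}$. Hence
$$h(Y)\to-\sum_m|Q_m|\,p_m\bigl(\log p_m+\langle f_m\log f_m\rangle\bigr)$$
which can be made arbitrarily close to
$$J(p,\rho)\triangleq\int p(x)\log\frac{g(\rho(x))}{p(x)}\,dx.\tag{6}$$
The first theorem shows that no constellation does better. The second identifies the best patterns.

**Theorem 1.** *For every $\kappa>0$, the limit (3) exists and*
$$\mathsf L(\kappa)=\frac n2\log(2\pi e)-\min_{\lambda\ge0}\bigl\{\lambda n+\log Z(\lambda)\bigr\}\tag{7}$$
*where*
$$Z(\lambda)\triangleq\sup\Bigl\{\int_{\mathcal S}e^{-\lambda|x|^2}g(\rho(x))\,dx:\ \rho\ge0,\ \int_{\mathcal S}\rho\le\kappa\Bigr\}.\tag{8}$$

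*Proof:* See Section III. ∎

**Theorem 2 (Main Result).**

*(a) For $n=1$, we have $D(\rho)=D_\Lambda(\rho)$ for every $\rho>0$.*

*(b) For $n=2$, there is a finite $\rho_0$ such that $D(\rho)=D_\Lambda(\rho)$ for every $\rho\ge\rho_0$.*

*In both cases, the equally weighted lattice is the only minimizer in (4), up to rigid motions.*

*Proof:* See Section IV. ∎

For example, suppose that the uniform distribution on $\mathcal S$ meets the power constraint. By Jensen's inequality and the concavity of $g$ (Lemma 4), the minimum in (7) is then attained at $\lambda=0$, with constant $\rho$. For the square $[-\sqrt3,\sqrt3]^2$ this gives
$$\mathsf L(\kappa)=\log\frac{\pi e}6+D_\Lambda\Bigl(\frac\kappa{12}\Bigr),\qquad\kappa\ge12\rho_0.\tag{9}$$
The first term is the 1.53 dB loss of [4], [8]. The second is the exact price of limiting the number of points.

**Note 1.** For real channels, the two theorems give the loss for every $\kappa$ in terms of the explicit function (5). For complex channels, $\rho_0$ comes from a compactness argument and is not explicit. We do not prove that the hexagonal lattice is optimal below $\rho_0$. The results of Section V do not require this.

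## III. Proof of Theorem 1

**Lemma 3.** *If $X$ takes at most $N$ values in a cube of side $\ell$, then*
$$h(X+W)\le\log\bigl(\ell^ng(N/\ell^n)\bigr)+o_\ell(1)\tag{10}$$
*where $o_\ell(1)$ vanishes as $\ell\to\infty$, uniformly in $N$ and $X$.*

*Proof:* Take the cube to be $[0,\ell]^n$ and put $\ell'=\ell+2\sqrt\ell$. Write $X+W=Y'+\ell'U$ with $Y'\in[-\sqrt\ell,\ell+\sqrt\ell)^n$ and $U\in\mathbb Z^n$. Then $h(X+W)\le h(Y')+H(U)$. Since $\mathsf E|U|^2\to0$ uniformly, so does $H(U)$.

Periodizing $\ell'^n$ times the law of $X$ gives a pattern of density at most $N/\ell^n$. For this pattern, $h(Y')=\log\ell'^n-\langle f\log f\rangle$, and (10) follows. ∎

**Lemma 4.** *The function $g$ is nondecreasing and concave, and $g(\rho)\le\min\{1,(2\pi e)^{n/2}\rho\}$.*

*Proof:* Monotonicity and $g\le1$ are immediate. For a pattern with $N$ atoms in a period cell of volume $A$, the quantity $\log A-\langle f\log f\rangle$ is the entropy of the output modulo the periods. It is at most $\log N+h(W)$, which gives the other bound.

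For concavity, split the unit cube into boxes of volumes $\theta$ and $1-\theta$. Use the step pair with densities $\rho_1,\rho_2$ and with $p\propto g(\rho)$. Comparing (6) with (10), for $\ell=1/\sigma$, gives
$$\theta g(\rho_1)+(1-\theta)g(\rho_2)\le g(\rho')\quad\text{whenever }\rho'>\theta\rho_1+(1-\theta)\rho_2.$$
The left side is continuous in $\theta$, so $g$ is concave. ∎

We first prove the converse. Partition $\mathbb R^n$ into cubes $Q_m$ of side $\ell\sigma$. Suppose that $Q_m$ contains $N_m$ signal points of total probability $\pi_m$. Put $\rho=N_m/\ell^n$ on $Q_m$, so that $\int\rho\le\kappa$. Conditioning on the cube, and then applying Lemma 3 and Jensen's inequality, we obtain for $\lambda>0$
$$\begin{aligned}h(Y)&\le\sum_m\pi_m\log\frac{|Q_m|\,g(N_m/\ell^n)}{\pi_m}+o_\ell(1)\\&\le\lambda n+\log\sum_m|Q_m|\,g(N_m/\ell^n)\sup_{Q_m}e^{-\lambda|x|^2}+o_\ell(1).\end{aligned}\tag{11}$$
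Since $g\le1$, the last sum exceeds $Z(\lambda)$ by at most the error of an upper Riemann sum for $\int_{\mathcal S}e^{-\lambda|x|^2}dx$. Letting $\sigma\downarrow0$ and then $\ell\to\infty$ yields
$$\limsup_{\sigma\downarrow0}\,\sup_Xh(Y)\le\lambda n+\log Z(\lambda).\tag{12}$$
This extends to $\lambda=0$ because $Z$ is nonincreasing.

For the direct part, let $V(P)$ be the supremum of $J(p,\rho)$ over step pairs with $\int\rho<\kappa$ and $\int|x|^2p<P$. By Section II, output entropies arbitrarily close to $V(n)$ are achievable. The function $V$ is finite and nondecreasing on $(0,\infty)$. It is concave, since $J$ is jointly concave by Lemma 4.

Let $\lambda_\star\ge0$ be a supergradient of $V$ at $n$. Every step pair with $\int\rho<\kappa$ then satisfies
$$J(p,\rho)-\lambda_\star\int|x|^2p\le V(n)-\lambda_\star n.$$
The supremum of the left side over $p$ is $\log\int e^{-\lambda_\star|x|^2}g(\rho)$. Every $\rho$ in (8) is an almost-everywhere limit of such step functions. Fatou's lemma therefore gives $V(n)\ge\lambda_\star n+\log Z(\lambda_\star)$. Together with (12), this proves Theorem 1.

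## IV. Proof of Theorem 2

### A. The Real Line

We use Sturm's theorem for the periodic heat equation [19], [20]. It states that if a nonzero periodic signed measure has at most $2m$ sign changes per period, then its convolution with $\phi$ has at most $2m$ zeros per period, counted with multiplicity.

Fix a period and an upper bound on the number of atoms. By compactness, some pattern $\mu$ minimizes $\langle f\log f\rangle$. Let it have $N$ atoms per period, and put $U=\phi*\log f$. Varying the weights and positions shows that $U(x_j)=c$ and $U'(x_j)=0$ for all $j$, with a common constant $c$.

The function $\log f-c$ has the sign of $\phi*(\mu-e^c\,dx)$, and $\mu-e^c\,dx$ has $2N$ sign changes. Applying Sturm's theorem twice shows that $U-c$ has at most $2N$ zeros. The double zeros at the atoms account for all of them. Thus, for one choice of sign, $R=\pm(U-c)$ vanishes at the atoms and is positive elsewhere.

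Let $a$ be the smallest gap between atoms, and let $\tilde\mu$ be $\mu$ translated by $a$. Suppose that $\tilde\mu\ne\mu$. Then $\mu-\tilde\mu$ has at most $2N-1$ atoms per period, and hence at most $2N-2$ sign changes. Now $\log f-\log f(\cdot-a)$ has the sign of $\phi*(\mu-\tilde\mu)$. Two more applications of Sturm's theorem show that $R-R(\cdot-a)$ has at most $2N-2$ zeros.

On the other hand, for $0<a'<a$, the function $R-R(\cdot-a')$ is negative at every $x_j$ and positive at every $x_j+a'$. It therefore has at least $2N$ zeros. Letting $a'\uparrow a$ and using Rolle's theorem, we find that $R-R(\cdot-a)$ has at least $2N$ zeros, counted with multiplicity. This is a contradiction.

Hence $\tilde\mu=\mu$, so the atoms are equally spaced and equally weighted. Part (a) follows because $D_\Lambda$ is strictly decreasing.

### B. The Defect of a Planar Pattern

From now on $n=2$. We rescale so that the density is at most one and $f=\phi_t*\mu$, with $t=\rho$. The positive constants $c$ and $C$, and those implied by $O(\cdot)$, depend on neither $\mu$ nor $t$.

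We shall define a defect $\Delta\ge0$ and show that it controls the squared local distance from $\mu$ to a lattice. We then show that first-order deviations cancel on average. Finally, we show that the excess of $\langle f\log f\rangle$ over $D_\Lambda$ is at least a positive multiple of $\Delta$.

Write $\hat\psi(\xi)=\int\psi(x)e^{-\mathrm i\xi\cdot x}dx$. The dual lattice $\Lambda^*=\{k:k\cdot\Lambda\subset2\pi\mathbb Z\}$ has six shortest vectors, of length $K$, where $K^2=8\pi^2/\sqrt3$. The next length is $\sqrt3K$. Put $s=|\xi|^2-K^2$. The following is the only result that we take from [11].

**Lemma 5** ([11, Th. 1.1], rescaled). *There is a radial Schwartz function $\Phi\ge0$ on $\mathbb R^2$ such that $F=\hat\Phi$ satisfies $\Phi(0)=F(0)=1$ and $F(\xi)\le0$ for $|\xi|\ge K$.*

By Poisson summation, $\Phi$ vanishes on $\Lambda\setminus\{0\}$ and $F$ vanishes on $\Lambda^*\setminus\{0\}$. Following [11], [21], we also apply Poisson summation to $\Phi_1=-x\cdot\nabla\Phi$, whose transform is $2F+\xi\cdot\nabla F$. The gradient of $\Phi$ vanishes at its zeros, and that of $F$ vanishes at its zeros with $|\xi|>K$. Hence $2+6KF'(K)=0$, that is,
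$$\hat\Phi_1=-\tfrac13\ \text{ on }|\xi|=K,\qquad 3K^2F=-\tfrac s2+O(s^2).\tag{13}$$

We fix the following objects:

- a radius $r_0>0$ such that $\Phi\ge1/2$ on $B(0,r_0)$;
- a number $0<\eta<K/10$ such that $F<0$ for $K<|\xi|\le K+2\eta$;
- a radial Schwartz function $\zeta$ with $0\le\hat\zeta\le1$, such that $\hat\zeta=1$ for $|\xi|\le K+\eta$ and $\hat\zeta=0$ for $|\xi|\ge K+2\eta$;
- a strictly positive radial Schwartz function $\chi$ of integral one, with $\hat\chi$ supported in $|\xi|<\eta$. (Convolve the square of a bandlimited function with $\phi$.)

Let $\Pi=s^2$ for $|\xi|\le K+2\eta$, and let $\Pi=|F|$ otherwise. The functions
$$\psi_0=\chi,\qquad\psi_1=(\nabla^2+K^2)\zeta,\qquad\psi_2=\Phi_1+\zeta/3$$
satisfy
$$|\hat\psi_i|^2\le C\,\Pi.\tag{14}$$
This is clear for $\psi_0$ and $\psi_1$. For $\psi_2$ and $|\xi|\le K+2\eta$, it follows from (13). Beyond this radius, note that $-F$, as a function of $\log|\xi|\ge\log K$, is nonnegative and bounded, with bounded second derivative. Taylor's formula then gives $|\xi\cdot\nabla F|^2\le C|F|$.

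Let $\mu$ have $N\le A$ atoms in a period cell of area $A$, and let $c_\xi$ be its Fourier coefficients, so $c_0=1$. In this section, $\mathsf E$ denotes the average over the atoms of a cell with probabilities $w_j/A$. For Schwartz $\psi$,
$$\mathsf E[(\psi*\mu)(x_j)]=\sum_\xi\hat\psi(\xi)|c_\xi|^2.\tag{15}$$
Taking $\psi=\Phi$ gives
$$\Delta_1\triangleq\sum_{\xi\ne0}F(\xi)|c_\xi|^2=\mathsf E[w_j-1]+\mathsf E\sum_{l\ne j}w_l\Phi(x_j-x_l).\tag{16}$$
Both terms on the right are nonnegative, because
$$\mathsf E[w_j-1]=\frac1A\sum_{j=1}^N(w_j-1)^2+1-\frac NA.\tag{17}$$
The *defect* of $\mu$ is
$$\Delta\triangleq\Delta_1+\sum_{\xi\ne0}\Pi(\xi)|c_\xi|^2.$$
Its local version, with sums over all atoms in the plane, is
$$\nu(y)\triangleq\sum_j\frac{(w_j-1)^2+w_j\sum_{l\ne j}w_l\Phi(x_j-x_l)}{(1+|x_j-y|)^3}+\sum_{i=0}^2\int\frac{|\psi_i*(\mu-1)(x)|^2}{(1+|x-y|)^3}\,dx.$$
By (14), (16), and (17), we have $\langle\nu\rangle\le C\Delta$.

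The next lemma identifies the configurations without defect. It does not assume periodicity.

**Lemma 6.** *Let $\mathcal X$ be nonempty and uniformly discrete, and let $\mu=\sum_{x\in\mathcal X}\delta_x$. Suppose that $\Phi(x-x')=0$ for distinct $x,x'\in\mathcal X$, and that $\psi_i*(\mu-1)=0$ for $i=0,1,2$. Then $\mathcal X$ is congruent to $\Lambda$.*

*Proof:* The real bounded function $v=\zeta*\mu-1$ satisfies $(\nabla^2+K^2)v=0$. Thus $\hat v$ is a distribution on the circle $|\xi|=K$. Let $T=-T$ be its support.

On $\mathcal X$ we have $\Phi_1*\mu=0$, while $\int\Phi_1=2$. The condition on $\psi_2$ therefore gives $v=6$ on $\mathcal X$, so $v\mu=6\mu$. The spectrum of $\mu-1-v$ lies in $|\xi|\ge K+\eta$. It follows that $v^2-6$ has no spectrum in $|\xi|<\eta$.

Suppose that $k,k'\in T$ and $0<|k-k'|<\eta$. Addition of two points of the circle is a two-sheeted covering near $k-k'$, and the sheets differ only in the order of the summands. Near $k-k'$, the convolution $\hat v*\hat v$ is thus twice the image of $\hat v\otimes\hat v$ under a local diffeomorphism at $(k,-k')$. Hence $k-k'$ lies in the spectrum of $v^2$, a contradiction. So $T$ is finite, and since $v$ is bounded,
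$$v(x)=\sum_{k\in T}\alpha_ke^{\mathrm ik\cdot x},\qquad\sum_k|\alpha_k|^2=6.$$

Let $I$ be a half-open arc of angle $\pi/3$, and let $v_I$ be the part of this sum with $k\in I$. Any two points of $I$ are less than $K$ apart. Near the origin, the positive measure $|1-v_I|^2\mu$ therefore has the same Fourier transform as the constant $1-\sum_{k\in I}|\alpha_k|^2$. Convolving with a wide dilate of $\chi$ shows that this constant is nonnegative, and that it vanishes only if $v_I=1$ on $\mathcal X$. The six rotates of $I$ partition the circle, and their constants sum to zero. Hence $v_I=1$ on $\mathcal X$ for every such $I$.

Take $k\in T$, and let $k'$ and $k''$ be its rotations by $\pi/3$ and $2\pi/3$. Comparing the arcs $[k,k')$ and $(k,k']$ gives $\alpha_ke^{\mathrm ik\cdot x}=\alpha_{k'}e^{\mathrm ik'\cdot x}$ on $\mathcal X$. Thus $k'\in T$, and $e^{\mathrm i(k'-k)\cdot x}$ is constant on $\mathcal X$. Likewise, so is $e^{\mathrm i(k''-k')\cdot x}$.

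The vectors $k'-k$ and $k''-k'$ generate a rotated copy of $\Lambda^*$. Therefore $\mathcal X$ is contained in a congruent copy of $\Lambda$. Since $\chi>0$ and $\chi*\mu=1$, no point of that copy is missing. ∎

### C. Patterns of Small Defect

We identify $\mathbb R^2$ with $\mathbb C$. Let $\mathcal E$ be the set of six shortest vectors of $\Lambda$. They have length $1.07\ldots$, and the next length is $1.86\ldots$.

Suppose that $B(x_j,3/2)$ contains exactly seven atoms. Write their positions as $x_j+e^{\mathrm i\vartheta_j}(b+\delta_b)$ and their weights as $1+u_b$, where $b\in\mathcal E\cup\{0\}$ and $\delta_0=0$. Choose the labeling and the angle $\vartheta_j$ to minimize $\sum_b(|\delta_b|^2+u_b^2)$. Minimality in the angle gives
$$\sum_b\operatorname{Im}(\bar b\,\delta_b)=0.\tag{18}$$
If the minimum is at most $10^{-4}$, we call $x_j$ *regular* and let $d_j$ be the square root of the minimum. All other atoms are *irregular*, and for them we set $d_j=1$ and $\vartheta_j=0$. A regular atom has no other atom within distance one.

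The six *frames* at $x_j$ are the rigid motions $\omega(z)=x_j+e^{\mathrm i(\vartheta_j+m\pi/3)}z$, for $m=0,\dots,5$. We make these choices periodically and write $x_\omega=x_j$ and $w_\omega=w_j$. From now on, $\mathsf E$ also averages over the six frames.

Let $\mu_{\rm irr}$ be the irregular part of $\mu$, and define $\varepsilon\ge0$ by
$$\varepsilon(y)^2\triangleq\int\Bigl(\max_{|x_j-x|\le1}d_j+\mu_{\rm irr}(B(x,1))\Bigr)^2\frac{dx}{(1+|x-y|)^3}$$
where an empty maximum is zero. Write $\varepsilon_\omega=\varepsilon(x_\omega)$. The definition gives
$$\varepsilon(y')\le(1+|y-y'|)^{3/2}\varepsilon(y),\qquad d_j\le C\varepsilon(x_j),\qquad\mu(B(y,1))\le C(1+\varepsilon(y)).\tag{19}$$
Covering a unit disk by disks of radius $r_0/2$ shows that the mean of $\mu_{\rm irr}(B(\cdot,1))^2$ is at most $\frac CA\sum_{j\text{ irregular}}w_j\,\mu(B(x_j,r_0))$. With (16) and (17), this yields
$$\langle\varepsilon^2\rangle\le\frac CA\sum_{j=1}^Nd_j^2+C\Delta.\tag{20}$$

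Say that $a\in\Lambda$ is *in range* of $\omega$ if $\varepsilon_\omega(1+|a|)^4\le c_0$, where $c_0$ is a small constant. For such $a$, walk from $x_\omega$ through neighboring atoms, following a shortest lattice path to $a$. By (19), every atom on the way has $d_j\le C\varepsilon_\omega(1+|a|)^{3/2}<1$ and is therefore regular. The angles of adjacent regular atoms $x_j,x_l$ agree modulo $\pi/3$ up to $C(d_j+d_l)$, since both are aligned with their common edge.

Summing these errors, we reach a frame $T_a\omega$, at a regular atom of weight $1+u_a$, with
$$\omega^{-1}(T_a\omega)(z)=a+\delta_a+e^{\mathrm i\theta_a}z,\qquad|\delta_a|+|\theta_a|+|u_a|\le C\varepsilon_\omega(1+|a|)^4<\tfrac1{10}.\tag{21}$$
It is the only frame with $|\delta_a|,|\theta_a|<1/10$. For $a$ out of range, set $\delta_a=\theta_a=u_a=0$.

For a Schwartz function $\psi$, let
$$\Sigma_\omega(\psi)\triangleq\sum_jw_j\psi(\omega^{-1}x_j)-\sum_{a\in\Lambda}\psi(a),\qquad\|\psi\|\triangleq\max_{|\beta|\le2}\sup_x\,(1+|x|)^{20}|\partial^\beta\psi(x)|.$$
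Every point of the plane is within $0.63$ of $\Lambda$. Hence every atom $x_j$ not accounted for by (21) satisfies $1+|x_j-x_\omega|\ge c\,\varepsilon_\omega^{-1/4}$. We use Taylor's formula for the terms in range and (19) for the others. This gives
$$\Sigma_\omega(\psi)=\sum_{a\in\Lambda}\bigl(u_a\psi(a)+\delta_a\cdot\nabla\psi(a)\bigr)+O\bigl(\|\psi\|\min\{\varepsilon_\omega,\varepsilon_\omega^2\}\bigr)\tag{22}$$
and in particular
$$|\Sigma_\omega(\psi)|\le C\|\psi\|\,\varepsilon_\omega.\tag{23}$$

**Lemma 7.** *We have $\langle\varepsilon^2\rangle\le C\Delta$.*

*Proof:* We first show that, for every $\delta>0$,
$$\#\{j\le N:d_j>\delta\}\le C_\delta A\Delta.\tag{24}$$
Consider a sequence of patterns with an atom at the origin and $\nu(0)\to0$. On every disk, the weights tend to one and the atoms are eventually $r_0$-separated. The $\psi_0$-term of $\nu$ gives the uniform bound $\mu(B(y,1))\le C(1+|y|)^{3/2}$. Every subsequence thus has a further subsequence that converges, atom by atom and as tempered distributions, to a measure satisfying the hypotheses of Lemma 6. So the value of $d_j$ at the origin tends to zero. Consequently, $d_j>\delta$ implies $\nu(x_j)\ge c_\delta$.

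By (16) and (17), at most $CA\Delta$ atoms per cell have weight below $1/2$, or lie within $r_0$ of another atom of weight at least $1/2$. The remaining atoms are $r_0$-separated, so their values $\nu(x_j)$ sum to at most $CA\langle\nu\rangle\le CA\Delta$. This proves (24).

We next construct a test function that measures the stretching of one edge. Given $b\in\mathcal E$, we seek $\psi=(\nabla^2+K^2)\tilde\psi$, where the transform of $\tilde\psi$ is smooth and supported in $|\xi|<K+\eta$. We require that $\nabla\psi$ equal $b$ at $b$, equal $-b$ at $0$, and vanish on the rest of $\Lambda$. By Poisson summation, it suffices to find a smooth $\beta$ with this support such that
$$\sum_{k\in\Lambda^*}\beta(\xi+k)\,Q(\xi+k)=b\,(e^{-\mathrm i\xi\cdot b}-1),\qquad Q(\xi)\triangleq(|\xi|^2-K^2)\,\xi.\tag{25}$$
By a partition of unity, we may solve this locally on $\mathbb R^2/\Lambda^*$.

A point $\xi\notin\Lambda^*$ is at distance less than $K$ from the three vertices of a lattice triangle containing it. The corresponding vectors $Q(\xi+k)$ span $\mathbb R^2$, so (25) is solvable near $\xi$.

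Near $\xi=0$, we work in the local ring of germs of smooth functions, with maximal ideal $\mathfrak m=(\xi_1,\xi_2)$. Let $M$ be the module generated by the vector fields $(\xi_1,0)$, $(0,\xi_2)$, and $(\xi_2,\xi_1)$. Then $\mathfrak mM$ contains every field that vanishes to second order. For example, $(\xi_2^2,0)=\xi_2(\xi_2,\xi_1)-\xi_1(0,\xi_2)$. For $|k|=K$, we thus have $Q(\xi+k)\equiv2kk^{\mathsf T}\xi$ modulo $\mathfrak mM$. The matrices $kk^{\mathsf T}$ span the symmetric matrices, so these fields generate $M$ by Nakayama's lemma. The right side of (25) is a smooth multiple of $bb^{\mathsf T}\xi$ and therefore lies in $M$. Hence $\psi$ exists.

Since $\sum_a\psi(a)=\int\psi$ and $\zeta*\psi=\psi$, we have
$$\Sigma_\omega(\psi)=\int\tilde\psi(\omega^{-1}y)\,\bigl(\psi_1*(\mu-1)\bigr)(y)\,dy.$$
By the Cauchy–Schwarz inequality, both this and $\sum_au_a\psi(a)$ are $O(\sqrt{\nu(x_\omega)})$. Now apply (22) to lattice translates of these test functions. If $\varepsilon_\omega$ is small, we obtain, for all adjacent $a,a'\in\mathcal E\cup\{0\}$,
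$$|(a-a')\cdot(\delta_a-\delta_{a'})|\le C\bigl(\sqrt{\nu(x_\omega)}+\varepsilon_\omega^2\bigr).$$
A triangulated hexagon is infinitesimally rigid, and rigid motions are excluded by $\delta_0=0$ and (18). Hence, for every sufficiently small $\gamma>0$,
$$d_j^2\le C\nu(x_j)+C\gamma^2\varepsilon(x_j)^2\tag{26}$$
whenever $\varepsilon(x_j)\le\gamma$.

Inequality (26) also holds trivially if $\varepsilon(x_j)>\gamma$ and $d_j\le\gamma^2$. In both cases $x_j$ is regular, so these atoms are separated. The other atoms are counted by (24). Therefore
$$\frac1A\sum_{j=1}^Nd_j^2\le C_\gamma\Delta+C\gamma^2\langle\varepsilon^2\rangle.$$
Inserting this in (20) and choosing $\gamma$ small proves the lemma. ∎

The deviations $\Sigma_\omega(\psi)$ are thus typically of order $\sqrt\Delta$. Their mean is of smaller order.

**Lemma 8.** *For every Schwartz function $\psi$, we have $|\mathsf E\,\Sigma_\omega(\psi)|\le C\|\psi\|\Delta$.*

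*Proof:* By (19) and Lemma 7,
$$\mathsf E\min\{\varepsilon_\omega,\varepsilon_\omega^2\}\le C\bigl\langle(1+\varepsilon)\min\{\varepsilon,\varepsilon^2\}\bigr\rangle\le C\Delta.\tag{27}$$
It remains to average the linear terms in (22).

Fix $a\in\Lambda$ and $b\in\mathcal E$, and put $\ell=1+|a|$. Let $\Omega$ be the set of frames with $\varepsilon_\omega\ell^4\le c_1$, where $c_1$ is small. On $\Omega$, uniqueness in (21) gives $T_{a+b}=T_aT_b$ and $T_{-b}T_b=\mathrm{id}$. Hence
$$\begin{gathered}u_{a+b}=u_a\circ T_b,\qquad\theta_b+\theta_{-b}\circ T_b=0,\\ \delta_{a+b}=\delta_b+\mathrm i\theta_ba+\delta_a\circ T_b+O(\ell^4\varepsilon_\omega^2).\end{gathered}\tag{28}$$

The map $T_b$ is injective on $\Omega$ and changes weights by a factor $1+O(\varepsilon_\omega)$. Both $\Omega$ and $T_b\Omega$ contain all frames with $\varepsilon_\omega\ell^4\le c_2$, for some $c_2>0$. By (27), their complements have probability $O(\ell^8\Delta)$. We may therefore average (28) and drop the composition with $T_b$, at the cost of an error $O(\ell^9\Delta)$.

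Because we average over the six frames at each atom, $\mathsf E\theta_b$ does not depend on $b$, and $\mathsf E\delta_b=\alpha b$ for a single number $\alpha$. By (18), $\alpha$ is real. The second relation in (28), with $a=-b$, gives $\mathsf E\theta_b=O(\Delta)$. Moreover, $\mathsf Eu_0=\mathsf E[w_j-1]+O(\Delta)=O(\Delta)$ by (16), (19), and (27). Summing (28) along a lattice path yields
$$\mathsf Eu_a=O(\ell^{10}\Delta),\qquad\mathsf E\delta_a=\alpha a+O(\ell^{10}\Delta).$$
Thus
$$\mathsf E\,\Sigma_\omega(\psi)=\alpha\sum_aa\cdot\nabla\psi(a)+O(\|\psi\|\Delta).$$
For $\psi=\chi$, the sum equals $-2$ by Poisson summation. By (15), the left side then equals $\sum_{\xi\ne0}\hat\chi(\xi)|c_\xi|^2=O(\Delta)$. Hence $\alpha=O(\Delta)$. ∎

### D. The Duality Bound

Let $t$ be large, and suppose that $\langle f\log f\rangle\le D_\Lambda(t)\le1$. We may optimize the weights for the given positions and discard atoms of weight zero. Then $\phi_t*\log f$ takes the same value at every atom, namely $\langle f\log f\rangle$.

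Since $\log f(y)+|y|^2/(2t)$ is convex, we have $\log f\le\phi_t*\log f+1$. Thus $f(x_j)\le e^2$ at every atom, and
$$\mu(B(y,1))\le Ct\qquad\text{for all }y.\tag{29}$$

Put $q=e^{-tK^2/2}$ and $v=\zeta*\mu-1$, so $|v|\le Ct$. For the lattice itself, $v$ equals $v_\Lambda(y)=\sum_{k\in\Lambda^*,|k|=K}e^{\mathrm ik\cdot y}$. In the algebra of absolutely convergent Fourier series, $f_\Lambda=1+qv_\Lambda+O(q^3)$. We may therefore write
$$\log f_\Lambda=qv_\Lambda+G_0+G$$
where $G_0$ is constant, $G$ has mean zero, and the Fourier coefficients of $G$ have absolute sum $O(q^2)$. In particular,
$$D_\Lambda(t)=6q^2+G_0+\langle f_\Lambda G\rangle.\tag{30}$$

Let $f_\omega$, $v_\omega$, and $G_\omega$ be the compositions of $f_\Lambda$, $v_\Lambda$, and $G$ with $\omega^{-1}$. We apply the inequality $f\log f\ge f\log r+f-r$ with the auxiliary output density
$$r=f_\omega\,e^{q(v-v_\omega)}=e^{qv+G_0+G_\omega}.$$
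Expanding the exponential gives
$$r\le f_\omega+qf_\omega(v-v_\omega)+\bigl(\tfrac12q^2+Ctq^3\bigr)(v-v_\omega)^2.$$
We convolve this with $\chi$. The spectrum of $v-v_\omega$ lies in $|\xi|\le K+2\eta$, so in the second term $f_\omega$ may be replaced by $1+qv_\omega$ without error. Also $\chi*f_\omega=1$, $\chi*v_\omega=0$, and $\chi*v_\omega^2=6$. For every frame $\omega$, we obtain
$$\chi*(f\log f)\ge\Xi+R_\omega\tag{31}$$
where
$$\begin{aligned}\Xi&=\chi*\bigl(qfv+(1+G_0)f-1-qv-\tfrac12q^2(v^2-6)\bigr)+\langle f_\Lambda G\rangle,\\ R_\omega&=\chi*\bigl((f-f_\omega)G_\omega\bigr)-Ctq^3\,\chi*(v-v_\omega)^2.\end{aligned}$$
We next show that
$$\langle\Xi\rangle\ge D_\Lambda(t)+(ct-C)\,q^2\Delta\tag{32}$$
and that a suitable pointwise average $\bar R$ of the $R_\omega$ satisfies
$$\langle\bar R\rangle\ge-Cq^{2.6}\Delta.\tag{33}$$

To prove (32), we use (30) and Parseval's identity to write
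$$\frac{\langle\Xi\rangle-D_\Lambda(t)}{q^2}=\sum_{\xi\ne0}\hat\zeta\,(e^{-ts/2}-1)|c_\xi|^2+\Bigl(\sum_{\xi\ne0}\bigl(\hat\zeta-\tfrac12\hat\zeta^2\bigr)|c_\xi|^2-3\Bigr).$$
By (15), the last bracket equals $\mathsf E\,\Sigma_\omega(\zeta-\frac12\zeta*\zeta)$, which is $O(\Delta)$ by Lemma 8. Since $\Delta_1\ge0$, it suffices to check that, for large $t$,
$$\hat\zeta\,\frac{e^{-ts/2}-1}t-3K^2F\ge c\,\Pi.\tag{34}$$

Where $\hat\zeta=1$, the left side of (34) is at least $(e^{-ts/2}-1+ts/2)/t-Cs^2$, by (13). The first term here is at least $ts^2/8$ for $s\le0$, and at least $c\min\{ts^2,s\}$ for $s\ge0$. So (34) holds for $s\le s_0$, where $s_0>0$ is a small constant.

For $s\ge s_0$, the left side is at least $3K^2|F|-\hat\zeta/t$. On this part of the support of $\hat\zeta$, the function $|F|$ is bounded away from zero. This proves (34), and hence (32).

To prove (33), put $z=\omega^{-1}y$ and note that
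$$\chi*\bigl((f-f_\omega)G_\omega\bigr)(y)=\Sigma_\omega(\psi^z),\qquad(v-v_\omega)(y)=\Sigma_\omega\bigl(\zeta(\cdot-z)\bigr)$$
where $\psi^z=\phi_t*(\chi(\cdot-z)G)$. The spectrum of $\psi^z$ lies in $|\xi|\ge0.9K$, where $\hat\phi_t\le q^{0.81}$. Since $G$ is of order $q^2$, and differentiation costs only powers of $t$, we have $\|\psi^z(\cdot+z)\|\le Cq^{2.8}$ uniformly in $z$. Together with (23) and (29), this gives
$$|R_\omega(y)|\le Cq^{2.7}\min\bigl\{1,\ (1+|y-x_\omega|)^{20}\varepsilon_\omega\bigr\}.\tag{35}$$

Let $m=\chi*\mu$, and define the average over all frames in the plane
$$\bar R(y)\triangleq\frac1{m(y)}\sum_\omega\frac{w_\omega}6\,\chi(y-x_\omega)R_\omega(y).$$
By (19), (29), and (35), we have $|\bar R|\le Cq^{2.7}$ and $|m\bar R|\le Cq^{2.6}\varepsilon$. Furthermore,
$$\langle m\bar R\rangle=\mathsf E\,\Sigma_\omega\Bigl(\int\chi(z)\psi^z\,dz\Bigr)-O\bigl(tq^3\,\mathsf E\varepsilon_\omega^2\bigr)\ge-Cq^{2.6}\Delta$$
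by Lemma 8 and the bound $\mathsf E\varepsilon_\omega^2\le Ct\langle\varepsilon^2\rangle\le Ct\Delta$. Finally, $\langle(1-m)^2\rangle\le C\Delta$ by (14). The claim (33) now follows from the identity
$$\bar R=m\bar R+(1-m)\,m\bar R+(1-m)^2\bar R$$
together with the Cauchy–Schwarz inequality and Lemma 7.

Combining (31)–(33) yields, for all sufficiently large $t$,
$$\langle f\log f\rangle\ge D_\Lambda(t)+c\,t\,q^2\Delta.\tag{36}$$
This proves $D=D_\Lambda$. A pattern attaining equality already has optimal weights, so (36) gives $\Delta=0$. By Lemma 7 and (21), it is a congruent copy of $\Lambda$ with unit weights. This completes the proof of Theorem 2.

## V. Capacity Loss of Large Constellations

For a bounded region, the best constellation is dense everywhere once $\kappa$ is large. Theorem 2 then gives the loss exactly.

**Corollary 9.** *Let $n=2$ and let $\mathcal S$ be bounded. For all sufficiently large $\kappa$, the loss is given by (7) and (8) with $g$ replaced by $e^{-D_\Lambda}$.*

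*Proof:* The multiplier of Section III satisfies $\lambda_\star\le V(2)-V(1)\le\lambda_0$, with $\lambda_0$ independent of $\kappa\ge1$. On $(\rho_0,\infty)$, the function $g$ is analytic, concave, and strictly increasing to one. So $g'$ decreases strictly to zero there.

Let $\lambda\le\lambda_0+1$. For small $\beta>0$, uniformly in $\lambda$, the equation $e^{-\lambda|x|^2}g'(\rho(x))=\beta$ has a solution with $\rho>\rho_0$ throughout $\mathcal S$. Its integral is continuous in $\beta$ and tends to infinity as $\beta\downarrow0$. For large $\kappa$, we can thus arrange that $\int_{\mathcal S}\rho=\kappa$. By concavity, this $\rho$ attains (8).

Replacing $g$ by $e^{-D_\Lambda}$ therefore leaves $Z$ unchanged on $[0,\lambda_0+1]$. Both versions of $\log Z$ are convex, so the minimum in (7) is unchanged. ∎

Without a support constraint, the density falls to zero at the edge of the constellation. This region turns out not to affect the leading term.

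**Corollary 10.** *Let $\mathcal S=\mathbb R^n$ and $\kappa\to\infty$. For the complex channel,*
$$\mathsf L(\kappa)=(3+o(1))\,\tau e^{-\tau},\qquad\tau=\sqrt{8\pi\kappa/\sqrt3}.\tag{37}$$
*For the real channel, $\log\mathsf L(\kappa)=-(2\sqrt2+o(1))\,\kappa$.*

*Proof:* Let $\Gamma(m)$ be the supremum of $\int\phi\,g(\rho)$ subject to $\int\rho\le m$. Substituting $\lambda=\theta/2$ in (7) and rescaling gives
$$\mathsf L(\kappa)=\sup_{\theta>0}\Bigl\{\frac n2(1-\theta+\log\theta)-\log\Gamma(\theta^{n/2}\kappa)\Bigr\}.\tag{38}$$

The right derivative $g'$ is positive, bounded, and nonincreasing. Fix a large $\rho_1$, and put $U(r)=\log(g'(r)/g'(\rho_1))$ for $r<\rho_1$. Consider the profile $\rho$ whose level sets are $\{\rho>r\}=\{|x|^2<2U(r)\}$. It maximizes $e^{-|x|^2/2}g(\rho)-g'(\rho_1)\rho$ pointwise, so it attains $\Gamma(m)$ for its own integral $m$. Integrating over level sets gives
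$$m=\int_0^{\rho_1}\operatorname{vol}\{|x|^2<2U(r)\}\,dr,$$
$$1-\Gamma(m)=1-g(\rho_1)+\int_0^{\rho_1}g'(r)\Pr\bigl(|W|^2\ge2U(r)\bigr)\,dr.$$
The last integral equals $\rho_1g'(\rho_1)$ for $n=2$, and is at most this for $n=1$. As $\rho_1$ varies, $m$ takes all large values.

For $n=2$, the function $D_\Lambda$ is a power series $3q^2+O(q^3)$ in $q=e^{-K^2\rho/2}$. By Theorem 2, $1-g(\rho)\sim3e^{-K^2\rho}$ and $g'(\rho)=3K^2e^{-K^2\rho}(1+O(q))$. Hence
$$m=2\pi\int_0^{\rho_1}U(r)\,dr=\pi K^2\rho_1^2+O(1)$$
where the range $r<\rho_0$ affects only the $O(1)$ term. It follows that $K^2\rho_1=\sqrt{K^2m/\pi}+o(1)$ and $1-\Gamma(m)\sim3K^2\rho_1e^{-K^2\rho_1}$.

For $n=1$, we similarly have $\log g'(r)=-4\pi^2r^2+O(\log(2+r))$. Thus $m\sim\sqrt2\,\pi^2\rho_1^2$ and $\log(1-\Gamma(m))\sim-2\sqrt2\,m$.

The expression in (38) is concave in $\theta$, because $\log Z$ is convex. For large $\kappa$, it is positive at $\theta=1$ and negative at $\theta=1\pm1/\kappa$. Its maximum therefore lies between the latter two values, and both claims follow. ∎

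By (37), a small high-SNR loss $\mathsf L$ on the complex channel requires, and is achieved with,
$$(1+o(1))\,\frac{\sqrt3}{8\pi}\,\mathrm{SNR}\,\log^2\frac1{\mathsf L}$$
signal points. Using the best real constellation independently in each quadrature replaces $\sqrt3/(8\pi)$ by $1/8$. Such product constellations thus need $\pi/\sqrt3\approx1.81$ times as many points.
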